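\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dof}{Definition}[section]
\newcommand{\fr}{\mathfrak}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}
\title[Graded algebras with even part the Poincar\'e algebra]
{Classification of Lie superalgebras and $\Z_2$-graded Lie algebras
whose even part is the Poincar\'e algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alekseevsky and Cort\'es classified the Lie superalgebras and $\Z_2$-graded Lie
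algebras $\fr p(V)+W$, where $\fr p(V)$ is the Poincar\'e algebra of
$V=\R^{p,q}$, assuming that $W$ is spinorial, $[V,W]=0$ and $[W,W]\subset V$.
We remove all three assumptions in every signature with $p+q\ge5$. For $p+q=3,4$
we assume only that $W$ has half-integer spin. The brackets with $[V,W]=0$ are
described for an arbitrary module $W$. The algebras with $[V,W]\ne0$ and
$[W,W]\neq0$ are listed explicitly, up to an inessential summand. For $p+q\ge7$
there are five such superalgebras in each signature, and a sixth, Green's
algebra, in the signatures $(9,1)$ and $(5,5)$.
\end{abstract}
\maketitle

\section*{Introduction}

Supersymmetry enlarges the Poincar\'e algebra $\fr p=\fr{so}(V)+V$ of
$V=\R^{p,q}$ by a space $W$ of odd generators. For quantum field theories on
Minkowski space, the theorem of Haag, \L opusza\'nski and Sohnius \cite{HLS}
dictates the form of the enlargement. It relies on positivity, which is not
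available in general signature. There one usually postulates:
\begin{itemize}
\item[(H1)] $W$ is a sum of spinor or semi-spinor modules,
\item[(H2)] $[V,W]=0$,
\item[(H3)] $[W,W]\subset V$.
\end{itemize}
Under these hypotheses Alekseevsky and Cort\'es \cite{AC} found all symmetric
and all skew symmetric brackets on $W$, and computed the dimensions $L^\pm$ of
the spaces which they form. Our aim is a classification without (H1)--(H3).
Throughout, $n=p+q\ge3$ and $p\ge q$, and all algebras and modules are finite
dimensional.

\begin{dof}
An {\bf $\e$-algebra} is a real Lie superalgebra ($\e=+1$) or $\Z_2$-graded Lie
algebra ($\e=-1$) $\fr g=\fr p+W$ with even part $\fr p$ and odd part $W$. It is
{\bf split} if $[W,W]=0$, {\bf standard} if $[V,W]=0$, and {\bf exceptional} if
it is neither.
\end{dof}

A split algebra is just a $\fr p$-module. A standard algebra satisfies (H3),
because $V$ is its own centralizer in $\fr p$. We say that a module has
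{\bf half-integer} (respectively {\bf integer}) {\bf spin} if
$-1\in\Spin(n,\C)$ acts on its complexification as $-1$ (respectively $+1$).
The results are as follows.
\begin{itemize}
\item[1)] We describe the standard brackets on an arbitrary
$\fr{so}(V)$-module $W$ and give a formula for $L^\pm(W)$
(Theorem \ref{standard}). The numbers of \cite{AC} are a special case.
\item[2)] We list all exceptional algebras for $n\ge5$, with no hypothesis on
$W$, and for $n=3,4$ if $W$ has half-integer spin (Theorem \ref{main}).
\item[3)] Suppose that $W$ has half-integer spin and $[W,W]\ne0$. Then (H2) and
(H3) hold automatically, except in the signatures of Table \ref{sig}. In each of
those there is a counterexample (Corollary \ref{auto}).
\end{itemize}

\begin{table}[ht]
\caption{Signatures admitting an exceptional $\e$-algebra with odd part of
half-integer spin}\label{sig}
\centering
\begin{tabular}{|c||c|c|c|c|c|c|}\hline
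$n$ & 3&4&5&6&8&10\\\hline\hline
$\e=+1$&$(2,1)$&$(3,1)$&&$(5,1)$&&$(9,1)$\\
&&$(2,2)$&&$(3,3)$&&$(5,5)$\\\hline
$\e=-1$&$(3,0)$&$(3,1)$&$(3,2)$&$(3,3)$&$(8,0)$&\\
&$(2,1)$&$(2,2)$&&&$(4,4)$&\\\hline
\end{tabular}
\end{table}

The classification of \cite{AC} was extended to polyvector valued brackets in
\cite{ACDV}. The isomorphism problem for superalgebras satisfying (H1)--(H3) is
treated in \cite{CGM,GM}. Standard superalgebras with generators of higher spin
were constructed in \cite{Hi,FMT}. The best known exceptional algebra is Green's
\cite{G}. It rests on the cubic spinor identity in dimensions $3,4,6,10$, see
\cite{KT}. The cohomology group which governs such extensions was computed for
minimal supersymmetry and $n\le11$ in \cite{MSX}. Several other members of our
list are also familiar algebras. We do not know of an earlier proof that any
such list is complete.

The main step is to decide when an equivariant bracket $U\otimes U\to V$ admits
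a nontrivial action of $V$. The Jacobi identity forces a certain $6j$-symbol to
have absolute value $1$ or $1/2$. The usual Cauchy--Schwarz estimate for
$6j$-symbols then bounds the dimensions of the modules involved, whatever their
spins and multiplicities. Brackets with a component in $\fr{so}(V)$ are treated
using the classifications of Cartan and Kac.

The case where $n=3,4$ and $W$ has summands of integer spin is not settled here.
Also, as in \cite{AC}, the standard algebras are described by their vector space
of brackets and not up to isomorphism.

\section{Extensions of the Poincar\'e algebra with arbitrary odd part}

\subsection{First reductions}
Put $\fr s=\fr{so}(V)$ and $m=\lfloor n/2\rfloor$. For $a,b,c\in W$ we have
$[a,b]=\e[b,a]$ and
\[ [[a,b],c]+[[b,c],a]+[[c,a],b]=0 .\]
Write $[a,b]=\sigma(a,b)+\pi(a,b)\in\fr s+V$. The space $[W,W]$ is an ideal of
$\fr p$, and every nonzero ideal of $\fr p$ contains $V$. So an exceptional
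algebra has either $[W,W]=V$ or $\sigma\ne0$.

\begin{dof}
Let $W_c=\{a\in W\mid [a,V+W]=0\}$. The algebra $\fr g$ is {\bf reduced} if
$W_c\subset[V,W]$.
\end{dof}

\begin{lemma}\label{reduce}
Every $\e$-algebra is a semidirect sum $\fr g'\ltimes W''$, where
$\fr g'=\fr p+W'$ is reduced and $W''\subset W_c$. Conversely, any
$\fr s$-module on which $\sigma(W',W')$ acts trivially can be added to $\fr g'$
in this way. The sum is exceptional if and only if $\fr g'$ is.
\end{lemma}

\pf Take for $W''$ an invariant complement of $W_c\cap[V,W]$ in $W_c$, and for
$W'$ an invariant complement of $W''$ in $W$ which contains $[V,W]$. The rest is
immediate. \epf

We denote the solvable radical of $\fr g$ by $\fr r=\fr r_0+\fr r_1$. Its even
part $\fr r_0$ is $0$ or $V$.

\begin{lemma}\label{engel}
Let $\e=+1$. A graded ideal whose even part lies in $V$ acts trivially on all
composition factors of the adjoint module. In particular it is nilpotent.
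\end{lemma}

\pf The ideal $V=[\fr p,V]$ acts nilpotently on every $\fr p$-module. Hence the
odd elements of the given ideal, whose squares lie in $V$, act nilpotently too.
By Engel's theorem for superalgebras the ideal annihilates a nonzero submodule
of each composition factor. \epf

\begin{lemma}\label{levi}
Let $\e=-1$. Then $\fr r_0=V$ and $\fr g=\fr l\ltimes\fr r$, where
$\fr l=\fr s+\fr m$ is semisimple and $\fr m\subset W$. Moreover $\fr m=0$ if
and only if $\sigma=0$.
\end{lemma}

\pf Some Levi subalgebra $\fr l$ is invariant under the grading involution
\cite{T}. Its even part is reductive and $\fr p$ is not, so $\fr r_0=V$. Then
$\fr l_0$ is a Levi subalgebra of $\fr p$, and we may conjugate it to $\fr s$.
If $\fr m=0$, then $[W,W]\subset\fr r_0$. If $\fr m\ne0$, then
$[\fr m,\fr m]\ne0$, since $\fr l$ has no abelian ideal. \epf

\subsection{Standard algebras}
A standard algebra is an $\fr s$-module $W$ together with an $\e$-symmetric
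equivariant map $W\otimes W\to V$ \cite[Prop.~1.1]{AC}. Let $L^\e(W)$ be the
dimension of the space of these maps. It does not change under
complexification. When dealing with complex modules we keep the letters $V$ and
$\fr s$ for the complexifications.

Let $V_\lambda$ be the irreducible module with highest weight
$\lambda=(\lambda_1,\dots,\lambda_m)$. Its dual is $V_{\lambda^*}$, where
$\lambda^*=\lambda$ unless $n\equiv2\pmod4$, in which case the sign of
$\lambda_m$ is changed. Recall (see \cite{Fe}) that $V\otimes V_\mu$ is
multiplicity free. Its summands are the $V_\lambda$ with $\lambda=\mu\pm e_i$
dominant and, if $n$ is odd and $\mu_m>0$, also $V_\mu$.

Call $\lambda$ and $\mu$ {\bf linked} if $V_\lambda\subset V\otimes V_{\mu^*}$.
Then there is a nonzero equivariant map $V_\lambda\otimes V_\mu\to V$, unique up
to a factor, and otherwise there is none. A weight is linked to itself exactly
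when $n$ is odd and $\lambda_m>0$, or $n\equiv2\pmod4$ and $|\lambda_m|=1/2$.
For such a weight put
\[ \kappa_\lambda=(-1)^m\ \text{ for integer spin},\qquad
\kappa_\lambda=(-1)^{\lfloor m/2\rfloor}\ \text{ for half-integer spin}.\]

\begin{thm}\label{standard}
Let $W^\C=\sum V_\lambda\otimes M_\lambda$ and $m_\lambda=\dim M_\lambda$. A
standard complex bracket on $W^\C$ amounts to a bilinear form on
$M_\lambda\times M_\mu$ for each linked pair $\{\lambda,\mu\}$ with
$\lambda\ne\mu$, and an $\e\kappa_\lambda$-symmetric form on $M_\lambda$ for
each self-linked $\lambda$. Hence
\[ L^\e(W)=\sum_{\{\lambda,\mu\}\ \rm linked,\ \lambda\ne\mu}m_\lambda m_\mu
+\sum_{\lambda\ \text{\rm self-linked}}
\frac{m_\lambda(m_\lambda+\e\kappa_\lambda)}2 .\]
\end{thm}

\pf We have only to show that a nonzero equivariant map
$P:V_\lambda\otimes V_\lambda\to V$ has symmetry $\kappa_\lambda$. By uniqueness
it has some symmetry $\kappa=\pm1$. Let $f_1,\dots,f_n$ be an orthonormal basis,
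with Cartan subalgebra spanned by the $f_{2i-1}\wedge f_{2i}$. Define
$w\in\Spin(n)$ as follows. For $n$ odd, $w=f_2f_4\cdots f_{2m}$, multiplied by
$f_n$ if $m$ is odd. For $n\equiv2\pmod4$, $w=f_2f_4\cdots f_{2m-2}$. If $w$ has
$2k$ factors, then $w^2=(-1)^k$.

Let $a$ be a highest weight vector. Then $wa$ is a lowest weight vector, so
$a\otimes wa$ generates $V_\lambda\otimes V_\lambda$ and $v=P(a,wa)\ne0$. For
$n$ odd, $v$ has weight $0$ and $wv=(-1)^mv$. For $n$ even, $v$ has weight
$\pm e_m$ and $wv=v$. On the other hand $wv=P(wa,w^2a)$. This is $\kappa v$ for
integer spin and $(-1)^k\kappa v$ for half-integer spin. Since
$k=\lceil m/2\rceil$ for $n$ odd and $k=(m-1)/2$ for $n$ even, we get
$\kappa=\kappa_\lambda$. \epf

For example, let $p-q\equiv2\pmod8$. The real spinor module of \cite{AC}
complexifies to $2S^++2S^-$. The formula gives $(L^+,L^-)=(6,2)$, $(4,4)$,
$(2,6)$ for $n\equiv2,4,6\pmod8$, as in \cite[Table 1]{AC}.

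\section{Brackets which admit an action of the translations}

\subsection{The module $Z(U,\pi)$}
By a {\bf pair} $(U,\pi)$ we mean an $\fr s$-module $U\ne0$ with an
$\e$-symmetric equivariant map $\pi:U\otimes U\to V$ such that $\pi(a,U)=0$ only
for $a=0$. Consider equivariant maps $T:V\otimes U\to Z$ with
\begin{equation}\label{J}
T(\pi(a,b),c)+T(\pi(b,c),a)+T(\pi(c,a),b)=0 .
\end{equation}
They are the maps which factor through the quotient $Z(U,\pi)$ of $V\otimes U$
by the span of these cyclic sums. Every nonzero quotient module $Z$ of
$Z(U,\pi)$ gives a reduced exceptional algebra
\[ \fr g(U,\pi,Z)=\fr p+(U+Z),\qquad [a,b]=\pi(a,b),\quad[v,a]=T(v,a),\]
where $a,b\in U$, $v\in V$, and $Z$ commutes with $V+U+Z$.

Write $\one$ for the trivial module and $\vee^2_0V$ for the traceless symmetric
square. Write $S$ or $S^\pm$ for the irreducible complex spinor modules, and $d$
for their dimension. If $C$ is one of them, then $V\otimes C=C'+C_{3/2}$, where
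$C'$ is again a spinor module and $C_{3/2}$ is irreducible of dimension
$(n-1)d$.

\begin{thm}\label{pairs}
Assume that $n\ge5$ or that $U$ has half-integer spin. Up to isomorphisms of $U$
and automorphisms of $\fr p$, the real pairs with $Z(U,\pi)\ne0$ are those of
Table \ref{tab}. The map $\pi$ is as follows.
\begin{itemize}
\item[1)] For $U=V+A$ with $A\subset\operatorname{End}V$, we have $\pi(a,x)=ax$
and $\pi(A,A)=\pi(V,V)=0$.
\item[2)] For $U=V\otimes S=\Hom(V,S)$, the vector $\pi(u,u)$ consists of the
$2\times2$ minors of $u$.
\item[3)] In all other cases $\pi$ is unique up to a factor. For $U=\wedge^2V$
it is given by $\Pf(F)=*(F\wedge F)$.
\end{itemize}
\end{thm}

\begin{table}[ht]
\caption{The pairs with $Z(U,\pi)\neq0$}\label{tab}
\centering
\begin{tabular}{|c|c||c|c|c|}\hline
$\e$&$n$&$U^\C$&$Z(U,\pi)^\C$&signatures\\\hline\hline
$+1$&$\ge5$&$V+\one$&$\wedge^2V$&all\\
&$\ge5$&$V+\wedge^2V$&$\one$&all\\
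&$5$&$\wedge^2V$&$V$&all\\
&$3$&$S$, $S_{3/2}$ or $V\otimes S$&$S$&$(2,1)$\\
&$4$&$S^++S^-$&$S^++S^-$&$(3,1),(2,2)$\\
&$6$&$2S^+$&$2S^-$&$(5,1),(3,3)$\\
&$10$&$S^+$&$S^-$&$(9,1),(5,5)$\\\hline
$-1$&$\ge5$&$V+\one$&$V+\vee^2V$&all\\
&$\ge5$&$V+\vee^2_0V$ or $V+\vee^2V$&$\one$&all\\
&$3$&$2S$&$2S_{3/2}$&$(3,0),(2,1)$\\
&$3$&$S+S_{3/2}$&$S$&$(2,1)$\\
&$4$&$S^++S^-$&$S^+_{3/2}+S^-_{3/2}$&$(3,1),(2,2)$\\
&$4$&$S^++S^+_{3/2}$&$S^-$&$(2,2)$\\
&$5$&$S$&$S_{3/2}$&$(3,2)$\\
&$6$&$S^+$&$S^+_{3/2}$&$(3,3)$\\\hline
\end{tabular}
\end{table}

The proof occupies the rest of this section. Until \ref{real} all modules are
complex, with Hermitian products invariant under the compact group $\Spin(n)$.

\subsection{A recoupling invariant}
Let $B,C,Z$ be irreducible, and let $P:B\otimes C\to V$ and $T:V\otimes C\to Z$
be nonzero equivariant maps. They are unique up to factors. Put
\[ \Phi(b,c,c')=T(P(b,c),c'),\qquad \Phi'(b,c,c')=\Phi(b,c',c),\qquad
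\chi(B,C,Z)=\frac{(\Phi,\Phi')}{\|\Phi\|^2}.\]
The number $\chi$ is real, because $\Phi\mapsto\Phi'$ is a unitary involution.

\begin{lemma}\label{chi}
{\rm 1)} $\Phi+\e\Phi'=0$ if and only if $\chi=-\e$.

{\rm 2)} If $B=C$ and $P$ is $\e$-symmetric, the cyclic sum of $\Phi$ vanishes
if and only if $\chi=-\e/2$.

{\rm 3)} $|\chi|\le n/\dim C$ and $|\chi|\le n/\sqrt{\dim B\,\dim Z}$.

{\rm 4)} If $B$ and $C$ are spinor modules, then $\chi(B,C,C')=(2-n)/d$ and
$\chi(B,C,C_{3/2})=2/d$.
\end{lemma}

\pf 1) is clear. In 2) one of the cyclic permutations of $\Phi$ is $\e\Phi'$.
So the cyclic sum has squared norm $3(1+2\e\chi)\|\Phi\|^2$.

3) Write $P^i_{bc}$ and $T^z_{ic}$ for the components in orthonormal bases,
normalized by $\|P\|=\|T\|=1$. Contract $P$ with $\bar P$ over two of its three
indices. By Schur's lemma the result is the identity of the remaining module
divided by its dimension. The same holds for $T$. Hence $\|\Phi\|^2=1/n$. Now
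\[ (\Phi,\Phi')=\sum P^i_{bc}\,T^z_{ic'}\,\bar P^j_{bc'}\,\bar T^z_{jc}.\]
This is the contraction of the tensors $\sum_cP^i_{bc}\bar T^z_{jc}$ and
$\sum_{c'}T^z_{ic'}\bar P^j_{bc'}$, each of squared norm $1/\dim C$. It is also
the contraction of $\sum_bP^i_{bc}\bar P^j_{bc'}$ and
$\sum_zT^z_{ic'}\bar T^z_{jc}$, of squared norms $1/\dim B$ and $1/\dim Z$.
Apply the Cauchy--Schwarz inequality in both ways.

4) Identify $B^*$ with $C'$, so that $P$ is given by Hermitian matrices
$\gamma_i$ with $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$. For
$\ell\in Z^*$ write $\ell(T(f_i,c))=(c,\psi_i)$ with $\psi_i\in C$. Then
$\ell\Phi$ is the $C'$-valued form $\sum_i(c',\psi_i)\gamma_ic$. We find
$\|\ell\Phi\|^2=d\sum\|\psi_i\|^2$ and
\[ (\ell\Phi,\ell\Phi')=\sum_{i,j}(\gamma_i\psi_j,\gamma_j\psi_i)
=2\sum\|\psi_i\|^2-\Big\|\sum\gamma_i\psi_i\Big\|^2 .\]
For $Z=C'$ we have $\psi_i=\gamma_i\eta$ with $\eta\in C'$. For $Z=C_{3/2}$ we
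have $\sum\gamma_i\psi_i=0$. This gives the two values. \epf

Fix a pair $(U,\pi)$ and a nonzero map $T:V\otimes U\to Z$ satisfying (\ref J),
with $Z$ irreducible. Let $U^0=\{u\mid T(V,u)=0\}$ and let $U^1$ be an invariant
complement.

\begin{lemma}\label{triples}
{\rm 1)} $U^1$ embeds in $V\otimes Z$ and so is multiplicity free. Moreover
$\pi(U^0,U^0)=0$, and $\pi$ embeds $U^0$ in $\Hom(U^1,V)$.

{\rm 2)} Let $C\subset U^1$ be irreducible. If $\pi(C,C)\ne0$, then
$\chi(C,C,Z)=-\e/2$ and $\dim C\le2n$. If $\pi(C,C)=0$, then $\chi(B,C,Z)=-\e$
for every irreducible $B\subset U$ with $\pi(B,C)\ne0$. In that case
$\dim C\le n$ and $\dim B\dim Z\le n^2$.

{\rm 3)} If $U^1=C$ is irreducible, then $\chi(A,C,Z)=-\e$ for every
irreducible $A\subset U^0$. Conversely, let $U=U^0+C$ with $\pi(U^0,U^0)=0$ and
$T(V,U^0)=0$. Then these equations, together with $\chi(C,C,Z)=-\e/2$ if
$\pi(C,C)\ne0$, imply {\rm(\ref J)}.
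\end{lemma}

\pf For $a,b\in U^0$, (\ref J) says that $T(\pi(a,b),U)=0$. The vectors $v$ with
$T(v,U)=0$ form a proper submodule of $V$, so $\pi(a,b)=0$. This and the
nondegeneracy of $\pi$ give 1). On $C\times C\times C$, (\ref J) is the cyclic
sum of $\Phi$. On $B\times C\times C$ it is $\Phi+\e\Phi'$, provided that
$\pi(C,C)=0$ or $B\subset U^0$. So 2) and 3) follow from Lemma \ref{chi}. Note
that a module $B$ as in 2) exists by nondegeneracy. \epf

By 1), the spin of $U$ is integer or half-integer according as that of $Z$ is.

\subsection{Case of integer spin}
Here $n\ge5$. Let $C\subset U^1$ be irreducible. If $\pi(C,C)=0$, then
$\dim C\le n$, so $C=\one$ or $C=V$. Otherwise $C$ is self-linked, so $n$ is odd
and $\dim C\ge\binom nm$. Since $\dim C\le2n$, this forces $n=5$,
$C=\wedge^2V$, and $\e=+1$ by Theorem \ref{standard}. Consider the three cases.

If $C=\one$, then $Z=V$ and $\Phi=\Phi'$, so $\e=-1$.

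If $C=\wedge^2V$ and $n=5$, then $\dim Z\le10$ by Lemma \ref{chi}, so $Z=V$ or
$Z=\wedge^2V$. As $F\Pf(F)=0$ identically and $F\wedge\Pf(F)$ does not vanish
identically, $Z=V$.

If $C=V$, then $Z$ is $\one$, $\wedge^2V$ or $\vee_0^2V$.

The three cases exclude each other, so $U^1=C$. In the first case $U^0=V$. In
the second $U^0=0$, because $|\chi|\le1/2$. In the third,
$0\ne U^0\subset\operatorname{End}V$ and $\Phi(a,c,c')=T(ac,c')$. If $Z=\one$,
the condition $\chi=-\e$ says that $U^0$ is skew symmetric for $\e=+1$ and
symmetric for $\e=-1$. If $Z\ne\one$, the inequality $\dim A\dim Z\le n^2$
leaves only $U^0=\one$. Then $Z=\wedge^2V$ for $\e=+1$ and $Z=\vee^2_0V$ for
$\e=-1$. This gives the rows of Table \ref{tab} with integer spin.

\subsection{Case of half-integer spin}
Suppose first that $(n,\e)\ne(3,+1)$. We claim that every irreducible
$C\subset U^1$ is a spinor module.

For $n\ge5$, any other irreducible module of half-integer spin has among its
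weights the Weyl orbits of $(\frac12,\dots,\frac12,\pm\frac12)$ and
$(\frac32,\frac12,\dots,\pm\frac12)$, for suitable signs. Its dimension is then
at least $(m+1)d\ge4m+4>2n$. For $n=4$, and for $n=3$, $\e=-1$, Theorem
\ref{standard} gives $\pi(C,C)=0$, so $\dim C\le n$. Besides the spinor modules
this leaves only $C=\vee^3S^\pm$ for $n=4$. But then $\dim B\ge6$ and
$\dim Z\ge6$, contradicting $\dim B\dim Z\le16$. The claim follows.

The modules $S^+$ and $S^-$ have different central characters, so $V\otimes Z$
contains at most one spinor module. Hence $U^1=C$ is a spinor module, $Z$ is
$C'$ or $C_{3/2}$, and $U^0\subset(C')^*+(C_{3/2})^*$. There are three
possibilities.

\smallskip
(a) $U^0=0$. Then $\pi(C,C)\ne0$ and $\chi(C,C,Z)=-\e/2$. For $\e=+1$ this means
$Z=C'$ and $d=2n-4$, so $n=10$. For $\e=-1$ it means $Z=C_{3/2}$ and $d=4$, so
$n=5$ or $6$. In these dimensions the map $C\otimes C\to V$ exists and has the
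required symmetry.

(b) $U^0$ contains $A=(C')^*$. Then $\chi(A,C,Z)=-\e$. For $\e=+1$ this means
$Z=C'$ and $d=n-2$, so $n=4$ or $6$. For $\e=-1$ it means $Z=C_{3/2}$ and $d=2$,
so $n=3$ or $4$. Moreover $\pi(C,C)=0$, since otherwise $A\cong C$ and the same
number $\chi$ would equal $-\e/2$.

(c) $U^0$ contains $A=(C_{3/2})^*$. Then $(n-1)d\,\dim Z\le n^2$, which forces
$n\le4$ and $Z=C'$. Now $\wedge^2C$ is trivial and $A\not\cong Z$, so
$\Phi=\Phi'$ and $\e=-1$. In particular (b) and (c) do not occur together.

\smallskip
By Lemma \ref{triples} all these cases do occur. If $U=S^++S^-$, either summand
can serve as $C$. If $U=2C$, then $\pi$ is the tensor product of $P$ with a skew
form on $\C^2$, and any of the submodules $C\otimes\text{(line)}$ can serve as
$U^0$. This accounts for the modules $Z(U,\pi)$ in the table.

Finally let $n=3$ and $\e=+1$. The vector $q(u)=\pi(u,u)$ consists of three
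linearly independent quadrics in $N=\dim U$ variables, and $Z(U,\pi)^*$ is the
space of their linear syzygies. We may assume that the quadrics have distinct
leading monomials. Two distinct quadratic monomials have at most one common
cubic multiple. So the ideal has dimension at least $3N-3$ in degree three, and
$\dim Z(U,\pi)\le3$. As the spin is half-integer, $Z(U,\pi)=S$ if it is nonzero.

Thus $T$ is an equivariant map $\tau:U\to\Hom(V,S)=S+S_{3/2}$ with
$\tau(u)q(u)=0$. Let $X\ne0$ be its image, and let $\Delta:\Hom(V,S)\to V$ be
the vector of minors. A linear space of maps of rank $\le1$ has a common image
or a common kernel. For $X$ this would be a proper nonzero submodule of $S$ or
$V$, so $\Delta|X\ne0$. The components of $\Delta|X$ span a copy of $V$. They
are coprime, since a common factor would be an invariant linear form on $X$. For
generic $u$ the kernel of $\tau(u)$ is spanned by $\Delta(\tau(u))$. Hence
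$q=c\,\Delta\circ\tau$ with a constant $c$, and $\tau$ is injective by
nondegeneracy. Conversely, each of the three nonzero submodules $X$ gives a pair
with $Z\ne0$.

\subsection{Real forms}\label{real}
The module $Z(U,\pi)$ commutes with complexification. The modules of integer
spin in the table are real in every signature, and $\pi$ is normalized by
rescaling $V$ and the summands of $U$. In the case $U^\C=V\otimes S$, the module
$Z(U,\pi)^\C=S$ must be real, and then so are $\tau$ and $c$.

In the other rows $L^\e(U)=1$ by Theorem \ref{standard}. So a real pair exists
exactly when $U^\C$ has a real form, and it is unique up to rescaling $V$. For
$n$ odd, $S$ is real if $p-q\equiv\pm1\pmod8$ and quaternionic otherwise. For
$n$ even, $S^\pm$ are real if $p-q\equiv0\pmod 8$, quaternionic if
$p-q\equiv4\pmod8$, and conjugate to each other otherwise. The modules $C_{3/2}$
behave like $C$. This gives the last column. A reflection of $V$ interchanges
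$S^+$ and $S^-$. Theorem \ref{pairs} is proved. \epf

\section{Case of brackets with values in $V$}

Let $\K=\R+\R j$ with $j^2=\pm1$, graded by conjugation, and put
$V_\K=V\otimes\K$. Let $Y$ be a quotient module of $\vee^2V$, possibly zero.
Make $V_\K+Y$ a Lie algebra with $Y$ central and odd by
\[ [v,w]=[jv,jw]=0,\qquad [v,jw]=v\vee w\in Y\qquad(v,w\in V).\]
Multiplication by $j$ on $V_\K$, extended by zero on $Y$, is an odd derivation.
We obtain a $\Z_2$-graded Lie algebra
\[ \fr d(\K,Y)=(\fr s+\R j)\ltimes(V_\K+Y).\]

\begin{prop}\label{solv}
Assume that $n\ge5$ or that $W$ has half-integer spin. A reduced exceptional
algebra with $\sigma=0$ is isomorphic to some $\fr g(U,\pi,Z)$ with $(U,\pi)$ in
Table \ref{tab}, or else $\e=-1$, $n\ge5$ and it is isomorphic to some
$\fr d(\K,Y)$.
\end{prop}

\pf If $\pi(c,W)=0$, the Jacobi identity gives $[V,c]=[[W,W],c]=0$. So $W_c$ is
the kernel of $\pi$. An invariant complement $U$ of $W_c$ is a pair, and
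$[V,W]=[V,U]$ is a nonzero quotient of $Z(U,\pi)$. If $[V,W]\subset W_c$, then
$W_c=[V,W]$, since $\fr g$ is reduced. In this case $\fr g=\fr g(U,\pi,W_c)$.

Suppose that $[V,W]\not\subset W_c$, that is, $[[V,W],W]=V$. Then $V+W$ is not
nilpotent, so $\e=-1$ by Lemma \ref{engel}. By Lemma \ref{levi},
$\fr r=V+W$. The nilradical of $\fr g$ contains $[\fr g,\fr r]$, and hence $V$
and $W'=[\fr s,W]$. Therefore $[[V,W'],W']=0$. Since $[[v,a],b]=[[v,b],a]$,
there is an $\fr s$-invariant $D\in W$ with $[[V,D],W]\ne0$.

Thus $U$ has a trivial summand and $Z(U,\pi)$ contains $V$. By Theorem
\ref{pairs}, $U\cong V+\one$. So $W=\R D+[D,V]+W_c$, and after rescaling $D$ we
have $[D,[D,v]]=\pm v$. The map $(v,w)\mapsto[v,[D,w]]$ is symmetric, so its
image $Y$ is a quotient of $\vee^2V$. The projection of $Y$ to $W/W_c$ can only
lie in $\R D$. It is zero, because $Y$ lies in the nilradical and no element of
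$D+W_c$ does. Since $\fr g$ is reduced, $W_c=Y$. Hence $\fr g=\fr d(\K,Y)$.
\epf

\section{Case of Lie algebras with $\sigma\ne0$}

Extend the scalar product of $V$ to a Hermitian form $h$ on $V_\K$. It defines
the graded Lie algebras $\fr{su}(V_\K)\subset\fr u(V_\K)$, with even part
$\fr s$. It also defines the Heisenberg algebra $\fr{heis}(V_\K)=V_\K+\R j$ with
bracket $\operatorname{Im}h$ and even part $V$.

\begin{prop}\label{lie}
Assume that $n\ge5$ or that $W$ has half-integer spin. If $\e=-1$,
$\sigma\ne0$ and $\fr g$ is reduced, then $n\ge5$ and $\fr g$ is one of the
following. Each module is graded so that its even part is $V$.
\begin{itemize}
\item[1)] $\fr{so}(\hat V)\ltimes M$, where $\hat V=V+\R f$,
$\langle f,f\rangle=\pm1$, and $M=\hat V$, $\wedge^2\hat V$ or $\vee^2_0\hat V$.
\item[2)] $(\fr s\otimes\K)\ltimes V_\K$ or $(\fr s\otimes\K+\R j)\ltimes V_\K$.
\item[3)] $\fr k\ltimes V_\K$ or $\fr k\ltimes\fr{heis}(V_\K)$, where
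$\fr k=\fr{su}(V_\K)$ or $\fr u(V_\K)$.
\item[4)] In the signatures $(5,1)$, $(3,3)$: $(\fr s\otimes\K)\ltimes M$, where
$M$ is the real form of the outer tensor product $S^+\boxtimes S^+$.
\item[5)] In the signatures $(8,0)$, $(4,4)$: $\fr l\ltimes\R^{16}$, where
$\R^{16}$ is the spinor module of $\fr l=\fr{so}(9)$ or $\fr{so}(8,1)$,
respectively $\fr l=\fr{so}(5,4)$, and $\fr s\subset\fr l$ is embedded by
triality.
\end{itemize}
Only in {\rm 5)} does $W$ have half-integer spin.
\end{prop}

\pf Write $\fr g=\fr l\ltimes\fr r$ as in Lemma \ref{levi}, and complexify. We
use Cartan's list of symmetric pairs \cite[Ch.~X]{He}. For $n=3,4$ the pair
$(\fr l,\fr s)$ is $(\fr{so}(n+1),\fr{so}(n))$, $(\fr{sl}(n),\fr{so}(n))$,
$(\fr g_2,\fr{so}(4))$, or a product of two pairs with even part $\fr{so}(3)$.
In all of them $\fr m$ has integer spin, so $n\ge5$. Then $(\fr l,\fr m)$ is one
of
\[ (\fr{so}(n+1),V),\quad(\fr s+\fr s,\fr s),\quad(\fr{sl}(n),\vee^2_0V),\quad
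(\fr f_4,S)\ (n=9),\quad(\fr e_8,S^\pm)\ (n=16),\]
or $n=8$ and it is obtained from the first or the third by triality.

The graded $\fr l$-module $\fr r$ is a sum $M+E$, where $M$ is simple as a
graded module, $M_0=V$, and $E$ is odd. The space $\fr m$ annihilates $E$, hence
so does $\fr s=[\fr m,\fr m]$. Let $\theta$ be the grading involution. If $M$ is
not simple as an ungraded module, then $M=X+X^\theta$ with $X|\fr s\cong V$.
Such an $n$-dimensional module $X$ exists only for $\fr s+\fr s$ and for the
untwisted $\fr{sl}(n)$, and it gives $M=V_\K^\C$. Now let $M$ be simple as an
ungraded module. Its parity operator is then determined by $\theta$ up to sign.

\smallskip
$\fr l=\fr{so}(n+1)$, $\fr m=V$. By the branching rule, $M$ has highest weight
$(k,0,\dots)$ or $(k,1,0,\dots)$. Its $\fr s$-summands are respectively
$(i,0,\dots)$ with $0\le i\le k$, or $(i,0,\dots)$ and $(i,1,0,\dots)$ with
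$1\le i\le k$. The reflection in $f$ acts on them, up to a common sign, by the
parity of the sum of the coordinates. So $M_0=V$ leaves the three modules in 1).

$\fr l=\fr s+\fr s$. Here $M=X\boxtimes X$ and $M_0$ is $\vee^2X$ or
$\wedge^2X$. By dimension, $M_0=V$ only if $n=6$ and $X=S^\pm$.

$\fr l=\fr{sl}(n)$, twisted or not. Here $M$ is self-dual and nontrivial, so the
Weyl orbit of its highest weight has more than $2n$ elements. On a suitable
Cartan subalgebra $\theta=-1$, so the parity operator interchanges opposite
weight spaces. Thus $\dim M_0>n$, which is impossible.

$\fr l=\fr f_4$ or $\fr e_8$. Here $\theta$ is given by $-1\in\Spin(n)$, so $M_0$
contains all weight spaces with integer coordinates. If the long root $e_1+e_2$
is not a weight, then $M$ is the $26$-dimensional module of $\fr f_4$. Its zero
weight has multiplicity $2$. In neither case is $M_0=V$.

$\fr l=\fr{so}(9)$, $\fr m=S^\pm$. For the standard subalgebra $\fr{so}(8)$,
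$M_0$ is a semi-spinor module. So $M$ has half-integer spin for $\fr{so}(9)$.
The parity operator is given by the volume element of $\Spin(8)$, which
anticommutes with an element of $\Spin(9)$. Hence $\dim M=16$ and $M$ is the
spinor module.

\smallskip
We return to the real algebra. The module $\fr m$ must be real, which for
$\fr m=S^\pm$ means signature $(8,0)$ or $(4,4)$. Given $\fr m$, there are two
real forms of $\fr l$, differing by the sign of $[\fr m,\fr m]$. As $M_0=V$ is
real, $M$ has a real form exactly when it is isomorphic to its conjugate. This
is a restriction only for $S^\pm\boxtimes S^\pm$, where it gives the signatures
in 4).

It remains to find the brackets in $\fr r$. We have $[E,E]=0$, since $V$ has no
invariants. The module $M=[\fr l,M]$ lies in the nilradical, so
$[M,M]\subset E$. This bracket is an odd invariant skew form. It can be nonzero
only if $M_1\supset V$, that is $M=V_\K$. For $\fr s\otimes\K$ there is no such
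form. For $\fr{su}(V_\K)$ it is $(\operatorname{Im}h)e_0$ with $e_0\in E$.
Finally, $E$ acts on $M$ by odd $\fr l$-endomorphisms. These vanish unless
$M=V_\K$, where $e\in E$ acts as $\nu(e)j$ for a linear form $\nu$. We have
$\nu(e_0)=0$ by nilpotency. As $\fr g$ is reduced, $\ker\nu=\R e_0$. This gives
the list. \epf

\section{Case of superalgebras with $\sigma\ne0$}

\subsection{The algebras}
Let $n\ge5$ and $W=\wedge^2V+V+E$, where $E$ is a trivial module. For
$u=(F,x,e)\in W$ and $v\in V$ put
\begin{equation}\label{ansatz}
\begin{aligned}
\tfrac12[u,u]&=\lambda(e)F+\big(aFx+\mu(e)x+c\Pf(F)\big)\in\fr s+V,\\
[v,u]&=\big(0,\ bFv+\nu(e)v,\ \langle v,x\rangle e_0\big).
\end{aligned}
\end{equation}
Here $a,b,c\in\R$, $\lambda,\mu,\nu\in E^*$, $\lambda\ne0$, $e_0\in E$, and
$c=0$ unless $n=5$. We single out four choices, in which all data not mentioned
are zero:
\begin{itemize}
\item[$\fr t_1$:] $\dim E=1$, $b=1$, $\mu=-\lambda$;
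\item[$\fr t_1'$:] the same with $n=5$ and $c=1$;
\item[$\fr t_2$:] $\dim E=1$, $a=1$, $\nu=-\lambda$;
\item[$\fr t_3$:] $\dim E=2$, $a=1$, $\nu=-\lambda$, and $e_0$ spans
$\ker\lambda$.
\end{itemize}
The first is $\fr p\otimes\Lambda(1)+\R\partial$, where $\Lambda(k)$ is the
Grassmann algebra on $k$ generators and $\partial$ is the odd derivative.

For $n=5$ let $\tilde H(V)=\wedge V/\R$ with the Poisson bracket defined by the
scalar product. Let $H(V)$ be its subalgebra spanned by the degrees $1$ to $4$.
Both have even part $\wedge^2V+\wedge^4V\cong\fr p$.

\begin{prop}\label{super}
Assume that $n\ge5$ or that $W$ has half-integer spin. The reduced
superalgebras with $\sigma\ne0$ are:
\begin{itemize}
\item[1)] for $n\ge5$: $\fr t_1$, $\fr t_2$, $\fr t_3$;
\item[2)] for $n=5$, in addition: $\fr t_1'$, $H(V)$, $\tilde H(V)$;
\item[3)] in signature $(2,1)$: $\fr{osp}(1|2)\ltimes M$, with $M$ simple of
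dimension $3|2$ or $3|4$;
\item[4)] in signature $(2,2)$:
$(\fr{osp}(1|2)+\fr{sl}(2,\R))\ltimes(M'\boxtimes\R^2)$, with $M'$ simple of
dimension $2|1$ or $2|3$; and $\fr{osp}(2,1|2)\ltimes M$, with $M$ simple of
dimension $4|4$.
\end{itemize}
The odd part has integer spin in {\rm 1), 2)} and half-integer spin in
{\rm 3), 4)}.
\end{prop}

The proof is given in the next three subsections.

\subsection{The semisimple quotient}
Let $\bar{\fr g}$ be the complexification of $\fr g/\fr r$. Its even part is
$\fr s$ or $\fr p$, and its odd part is nonzero because $\sigma\ne0$. By Kac's
description of semisimple superalgebras (\cite[Thm.~6]{K1}, \cite{Ch}), there
are simple superalgebras $L_i$ and integers $k_i\ge0$ such that
\[ \bigoplus L_i\otimes\Lambda(k_i)\subset\bar{\fr g}\subset
\bigoplus\big(\Der L_i\otimes\Lambda(k_i)+\Der\Lambda(k_i)\big).\]
Let $\Sigma=L\otimes\Lambda(k)$ be one of the summands on the left. Then
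$\Sigma_0$ is a nonsolvable ideal of $\bar{\fr g}_0$. So its Levi factor is an
ideal of $\fr s$ and its radical is $0$ or $V$. The same holds for its quotient
$L_0$. In Kac's list of simple superalgebras \cite[Thm.~5]{K1}, this leaves the
simple ideals of $\fr s$ and the following:
\[
\begin{array}{ll}
n=3:\ \fr{osp}(1|2);&n=4:\ \fr{osp}(1|2),\ \fr{osp}(3|2),\ \fr{psl}(2|2);\\
n=5:\ \fr{osp}(1|4),\ H(5);\qquad&n=6:\ P(3),\ Q(3).
\end{array}\]
Their odd parts have dimensions $2$; $2,6,8$; $4,15$; $16,15$.

The radical of $\Sigma_0$ has dimension $0$ or $n$. For $k\ge1$ its dimension is
\[ \dim\operatorname{rad}L_0+2^{k-1}\dim L_1+(2^{k-1}-1)\dim L_0 .\]
For $n\ge4$ it follows that either $k=0$, or $k=1$ and $L$ is a Lie algebra.

By Lemma \ref{engel}, the composition factors of $\fr r^\C$ are
$\bar{\fr g}$-modules. If $\bar{\fr g}_0=\fr s$, exactly one of them, $M$, has
nonzero even part, and $M_0=V$. The others are odd and hence are annihilated by
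$\bar{\fr g}_1$ and $[\bar{\fr g}_1,\bar{\fr g}_1]$.

\subsection{Case $n\ge5$}
There is only one summand $\Sigma$, and $\Sigma_0=\bar{\fr g}_0$.

\begin{lemma}
None of $L=\fr{osp}(1|4)$, $P(3)$, $Q(3)$ has a simple module $M$ with $M_0=V$.
\end{lemma}

\pf Note that $M_1$ is a quotient of $L_1\otimes V$.

For $\fr{osp}(1|4)$, with odd roots $\pm\delta_i$, the weights of $M_0$ are
$\pm\delta_1\pm\delta_2$ and $0$, each once. Those of $M_1$ have odd coordinate
sum. By \cite{RS}, $M$ has the same character as the simple $\fr{so}(5)$-module
with the same highest weight. That module has the weight $\delta_1+\delta_2$ but
not $2\delta_1$, so it is the adjoint module. But then the weight $0$ has
multiplicity $2$, a contradiction.

For $P(3)$ we have $L_1=V+\vee^2\C^4$. A non-null $X\in V\subset L_1$ satisfies
$[X,X]=0$, and $[X,L_1]$ is its stabilizer $\fr{so}(5)$. Following \cite{DS},
consider $\ker X/\operatorname{im}X$ in $M$. The algebra $[X,L_1]$ acts
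trivially on it. Hence $M_0$ and $M_1$ have the same nontrivial
$\fr{so}(5)$-summands. By the branching rule $M_1$ contains $V$. But
$L_1\otimes V$ does not, since $-1\in SO(6)$ acts trivially on it.

For $Q(3)$ we have $L_1\cong\fr{sl}(4)$, and $\frac12[X,X]$ is the traceless
part $(X^2)_0$ of the matrix $X^2$. A generic diagonal $X$ is therefore
invertible on every weight space of nonzero weight. So $M_0$ and $M_1$ have the
same nonzero weights, with multiplicities. As $L_1\otimes V$ has no invariants,
$M_1\cong V$. Every equivariant map $\fr{sl}(4)\otimes V\to V$ is a multiple of
the representation $\rho$ on $V=\wedge^2\C^4$. Hence
$\rho((X^2)_0)=t\rho(X)^2$ for a constant $t$. The matrix
$X=\operatorname{diag}(1,1,-1,-1)$ gives $t=0$, which is absurd. \epf

Two cases remain.

\smallskip\noindent{\bf Case $L=H(5)$.} The odd derivations of $H(5)$ form the
odd part of $\tilde H(5)$ \cite[5.1.2]{K1}. So $\bar{\fr g}$ is $H(5)$ or
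$\tilde H(5)$. The radical is odd. It commutes with $W$ and hence with
$[W,W]=\fr p$, so it is central. Choose an invariant complement to it. The only
bracket which can have a component in the radical is $[v,x]$ with $v\in V$,
$x\in\wedge^1V$, and this component is $\langle v,x\rangle e_0$. For
$F\in\wedge^3V$ we have $[F,x]\in\fr s$. The Jacobi identity for $F,F,x$
therefore gives $\langle[F,F],x\rangle e_0=0$, so $e_0=0$. As $\fr g$ is
reduced, $\fr r=0$.

We may identify $\fr s$ with $\wedge^2V$. The conjugation defining $\fr g$ is
then $c_k$ times the standard one on $\wedge^kV$, where $|c_k|=1$ and $c_2=1$.
Since it preserves brackets, $c_k=c_3^{k-2}$. An automorphism acting as
$t^{k-2}$ on $\wedge^kV$ turns it into the standard conjugation. Thus $\fr g$ is
$H(V)$ or $\tilde H(V)$.

\smallskip\noindent{\bf Case $L=\fr s$.} Here $k=1$, since
$\bar{\fr g}_1\ne0$. By semisimplicity
$\bar{\fr g}=\fr s+\fr s\xi+\C\partial$, where $\xi$ generates $\Lambda(1)$ and
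$\partial=\partial/\partial\xi$. The odd abelian subalgebra $\fr s\xi$
annihilates some homogeneous irreducible $\fr s$-submodule $X\subset M$. Then
$X+\partial X$ is a submodule and so equals $M$. If $\partial X=0$, then
$\fr s=[\partial,\fr s\xi]$ acts trivially on $M$, which is false. Hence
$M_1\cong V$.

It follows that $W=\wedge^2V+V+E$ with $E$ trivial. The map $\sigma$ is that of
$\bar{\fr g}$, and $[V,W]\subset\fr r_1\subset V+E$. By equivariance the
brackets have the form (\ref{ansatz}). We impose the three remaining identities.
First, the translations commute on $W$ if and only if
\[ \nu(e_0)=0,\qquad be_0=0 .\]
Next, using $F\Pf(F)=0$, the components of $\frac12[[u,u],u]$ in $V$ and $E$ are
\begin{gather*}
abF^2x+(\lambda+b\mu+a\nu)(e)Fx+\mu(e)\nu(e)x+c\,\nu(e)\Pf(F),\\
\big(\mu(e)\langle x,x\rangle+c\langle\Pf(F),x\rangle\big)e_0 .
\end{gather*}
They vanish if and only if $ab=0$, $\lambda=-b\mu-a\nu$, $\mu\nu=0$, $c\nu=0$,
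and either $e_0=0$ or $\mu=c=0$. Finally, $[v,[u,u]]=2[[v,u],u]$ reads
\begin{multline*}
-\lambda(e)Fv=abF^2v+(b\mu+a\nu)(e)Fv+\mu(e)\nu(e)v\\
+\langle v,x\rangle\big(\lambda(e_0)F+\mu(e_0)x\big),
\end{multline*}
which adds only the condition $\lambda(e_0)=0$.

If $b\ne0$, we get $a=0$, $\lambda=-b\mu$, $\nu=0$ and $e_0=0$, with $c$ free.
If $b=0$, we get $\lambda=-a\nu$, $\mu=c=0$ and $e_0\in\ker\lambda$. In both
cases $\ker\lambda\subset W_c$, so $\fr g$ is reduced exactly when
$\ker\lambda=\R e_0$. Rescaling $V$ and the summands of $W$ gives $\fr t_1$,
$\fr t_1'$, $\fr t_2$, $\fr t_3$. The computation also shows that these are Lie
superalgebras.

\subsection{Case $n=3,4$}
Now $W$ has half-integer spin. Then all $k_i$ vanish. Indeed, for $n=3$ the odd
part of $\Sigma$ would otherwise contain the adjoint module. For $n=4$ it would
have dimension $3$, whereas modules of half-integer spin have even dimension.
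The algebra $\fr{psl}(2|2)$ is excluded, since its odd part has integer spin.
The remaining $L_i$ have nondegenerate Killing form and so have no outer
derivations. Thus $\bar{\fr g}=\fr{osp}(1|2)$ for $n=3$. For $n=4$ it is
$\fr{osp}(1|2)+\fr{sl}(2)$, $\fr{osp}(1|2)+\fr{osp}(1|2)$ or $\fr{osp}(3|2)$.

Modules over $\fr{osp}(1|2)$ are completely reducible \cite{DH}. The nontrivial
simple ones restrict to $\fr{sl}(2)$ as the sum of the modules of spin $i$ and
$i-\frac12$, where $i\ge\frac12$, and the two summands have opposite parity.

For $n=3$ this gives the two modules $M$ in 3). Any other composition factor of
$\fr r^\C$ would be trivial, which is excluded by the spin. So $\fr r^\C=M$ is
abelian. The extension splits, since the Casimir operator is invertible on $M$.

For $\fr{osp}(1|2)+\fr{osp}(1|2)$, the module $M$ would be an outer tensor
product of two nontrivial simple modules. Its even part would be reducible, so
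this case does not occur. For $\fr{osp}(1|2)+\fr{sl}(2)$ we get the two modules
$M'\boxtimes\C^2$ in 4).

For $\fr{osp}(3|2)$, let the highest weight vector of $M$ have spin $a/2$ for
$\fr{sp}(2)$ and spin $b$ for $\fr{so}(3)$. Since $M_0=V$, we have
$b\in\frac12+\Z$. By \cite{K2}, simple modules with such $b>0$ exist exactly for
the integers $a\ge1$. They are typical, of dimension $4(2a-1)(2b+1)$, divided
equally between the parities. So $M_0=V$ forces $a=1$, $b=\frac12$. Conversely,
the highest weight vector of that module generates a copy of $V$, which fills
one parity.

In the last two cases let $\fr s'$ be the summand $\fr{sl}(2)$, respectively the
ideal $\fr{so}(3)$ of $\fr s$. With respect to $\fr s'$, the algebra
$\bar{\fr g}$ has integer spin and $\fr r$ has half-integer spin. Hence $\fr r$
is abelian, and the elements of integer $\fr s'$-spin form a complementary
subalgebra. Simple summands of $\fr r^\C$ other than $M$ commute with $V+W$, and
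so are absent when $\fr g$ is reduced.

Finally, $\bar{\fr g}_1$ and $V$ must be real modules. This forces signature
$(2,1)$ or $(2,2)$ and the real forms stated. Each $M$ is determined by its even
part and its dimension, so it is isomorphic to its conjugate. It is real because
$M_0$ is. Proposition \ref{super} is proved. \epf

\section{Complete classification}

\begin{thm}\label{main}
Let $V=\R^{p,q}$, $n=p+q\ge3$, and let $\fr g=\fr p+W$ be a Lie superalgebra or
a $\Z_2$-graded Lie algebra with even part $\fr p$. Assume that $n\ge5$ or that
$W$ has half-integer spin. Then one of the following holds.
\begin{itemize}
\item[1)] $\fr g$ is split, and $W$ is an arbitrary $\fr p$-module.
\item[2)] $\fr g$ is standard, and its bracket is described by Theorem
\ref{standard}.
\item[3)] $\fr g=\fr g'\ltimes W''$ as in Lemma \ref{reduce}, where $\fr g'$ is
isomorphic to one of the following:
\begin{itemize}
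\item[a)] $\fr g(U,\pi,Z)$, with $(U,\pi)$ in Table \ref{tab} and $Z$ a nonzero
quotient of $Z(U,\pi)$;
\item[b)] for $\e=-1$, an algebra $\fr d(\K,Y)$ with $n\geq5$, or an algebra of
Proposition \ref{lie};
\item[c)] for $\e=+1$, an algebra of Proposition \ref{super}.
\end{itemize}
\end{itemize}
All algebras in {\rm 3)} are exceptional.
\end{thm}

\pf Combine Lemma \ref{reduce} with Propositions \ref{solv}, \ref{lie} and
\ref{super}. \epf

\begin{cor}\label{auto}
Let $n\ge3$. An exceptional $\e$-algebra whose odd part has half-integer spin
exists if and only if the signature appears in Table \ref{sig}. In all other
signatures, in particular for $n\ge11$, every $\e$-algebra with odd part of
half-integer spin and $[W,W]\neq0$ satisfies $[V,W]=0$ and $[W,W]=V$.
\end{cor}

\pf Collect the entries of half-integer spin in Theorem \ref{main}. \epf

\begin{cor}
For $n\ge7$ there are, up to isomorphism, exactly five reduced exceptional
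superalgebras, except in the signatures $(9,1)$ and $(5,5)$, where there are
six.
\end{cor}

\pf They are the two algebras given by the first two rows of Table \ref{tab},
the algebras $\fr t_1,\fr t_2,\fr t_3$, and Green's algebra, for which $U=S^+$.
The first two have $\sigma=0$ and are distinguished by $\dim W_c$. The
$\fr t_i$ have $\sigma\ne0$ and are distinguished by $\dim W$ and by the
dimension of the centralizer of $V$ in $W$. Only Green's algebra has odd part of
half-integer spin. \epf

\end{document}
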